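\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Asymptotically equivalent definitions of the quantum nonadiabatic entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum nonadiabatic entropy production can be defined through the relative entropy, or through trajectories that obey a fluctuation theorem.
Horowitz and Sagawa proved that the two definitions coincide when the dynamics has a privileged representation.
We determine what happens when it has none.
Consider $n$ copies of any finite-dimensional master equation with unique, positive-definite steady states, driven by any protocol that contains a pause.
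We show that changing the dynamics by at most $1/n$ in diamond norm makes the definitions agree up to $O(\sqrt{n\ln n})$ for all initial states, with true probabilities and an exact fluctuation theorem.
For relaxation without a privileged representation this order is optimal, and the discrepancy is extensive if the dynamics may not be changed at all.
For general quantum maps we obtain a single-letter formula for the discrepancy per copy, which vanishes exactly when the excess entropy operator lies in the Kraus span.

\medskip
\noindent{\bf Keywords:} Quantum nonequilibrium thermodynamics $\cdot$ Nonadiabatic entropy production $\cdot$ Fluctuation theorems $\cdot$ Modular covariance
\end{abstract}

\section{Introduction}\label{sec:intro}

A system held in a nonequilibrium steady state produces entropy even when nothing about it changes.
The nonadiabatic entropy production discounts this background and keeps only the part caused by relaxation and driving~\cite{Hatano,Esposito}.
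For classical Markov processes it can be read in two ways.
It is the relative entropy with respect to the steady state that the dynamics destroys, and it is the mean of a random variable that obeys a fluctuation theorem.
To what extent do these two readings survive together in a quantum system?

Each has a quantum version.
The relative entropy definition, due to Spohn and Yukawa~\cite{Spohn,Yukawa}, applies to every master equation.
The trajectory definition of Horowitz and Parrondo~\cite{HP} needs a \emph{privileged representation}, in which every jump changes the logarithm of the steady state by a definite amount~\cite{Fagnola}.
Horowitz and Sagawa~\cite{HS} showed that the definitions agree under this assumption, and Manzano, Horowitz and Parrondo~\cite{MHP15,MHP18} carried the trajectory theory over to concatenations of maps under the same condition.
The condition is restrictive: it already fails for a decaying two-level atom under coherent driving.
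Later fluctuation theorems for general maps avoid it at a price.
Kwon and Kim~\cite{Kwon} retain the relative entropy as the mean, but use complex quasiprobabilities.
Bai, Buscemi and Scarani~\cite{Bai}, and Buscemi~\cite{Buscemi}, have true probabilities, but in general a different mean.
For the related problem of work in closed systems, collective measurements on several copies reduce the conflict between fluctuation theorems and undisturbed averages, but do not remove it~\cite{Perarnau}.

In this article we find how closely the two definitions can be made to agree, with true probabilities, when no privileged representation exists.
After fixing the setting in Secs.~\ref{sec:setup}, \ref{sec:rel} and \ref{sec:traj}, we prove in Sec.~\ref{sec:equiv} that they are asymptotically equivalent for many copies of a general master equation.
Section~\ref{sec:nec} shows that the order of the error is optimal, and that without a small change of the dynamics the privileged representation is necessary, even asymptotically.
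Section~\ref{sec:ext} treats general maps.
Altogether, the optimal discrepancy for $n$ copies of a map with a steady state, at disturbance $1/n$, is zero, of order $\sqrt{n\ln n}$, or of order $n$, and we give the criterion for each case.

Two lines of work outside stochastic thermodynamics are close to ours.
Faist, Berta and Brand\~ao~\cite{FBB} approximate many copies of a channel in order to implement it at a work cost given by its thermodynamic capacity, and Faist~\cite{Faist} has studied the decoherence caused by letting that cost fluctuate.
The approximation in Sec.~\ref{sec:equiv} is of the same kind as that of~\cite{FBB}, although it is built differently.
The criterion that separates our last two cases is the ``Hamiltonian in Kraus span'' condition of quantum metrology~\cite{Fujiwara,Zhou}, applied here to the excess entropy.

\section{Setup}\label{sec:setup}

We consider a $d$-dimensional system governed by a master equation
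\begin{equation}\label{eq:master}
\dot\rho_t={\mathcal L}(\lambda_t)\rho_t,\qquad
{\mathcal L}\rho=-i[H,\rho]+\sum_k\Big(L_k\rho L_k^\dag-\tfrac12\{L_k^\dag L_k,\rho\}\Big),
\end{equation}
where $H$ and the $L_k$ depend continuously on a parameter $\lambda$ that follows a piecewise continuous protocol.
We assume only that, at each fixed $\lambda$, all states relax to one positive-definite steady state $\zeta_\lambda$.
The evolution from time $0$ to time $\tau$ is a completely positive, trace-preserving (CPTP) map
\begin{equation}
\E(\rho)=\sum_kM_k\rho M_k^\dag .
\end{equation}
We say that the protocol \emph{contains a pause} if $\lambda_t$ is constant on some interval, however short.

We also consider \emph{stationary maps}, by which we mean arbitrary CPTP maps with a given positive-definite invariant state $\zeta$.
The main example is a \emph{relaxation} $\E=e^{\tau{\mathcal L}}$ at fixed $\lambda$.
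With $K=-\ln\zeta$, a stationary map has a privileged representation if its Kraus operators can be chosen so that
\begin{equation}\label{eq:priv}
\zeta M_k\zeta^{-1}=\mu_kM_k\quad(\mu_k>0),\qquad\text{that is,}\qquad [K,M_k]=-(\ln\mu_k)M_k .
\end{equation}

A weaker condition will involve the \emph{Kraus span}
\begin{equation}
\Sp={\rm span}\{M_k^\dag M_l\},
\end{equation}
which does not depend on the choice of Kraus operators.
Its Hermitian elements are the observables whose mean in the initial state can be found by measuring the environment alone.
For a master equation whose protocol contains a pause, $\Sp$ contains every operator (Appendix~\ref{app:span}).

Throughout, $\|\cdot\|$ is the operator norm, $S$ the von Neumann entropy, and $\av{\cdot}$ a classical average.
Fidelity means the root fidelity $\|\sqrt\rho\sqrt\phi\|_1$.
We use Uhlmann's theorem and the Fuchs--van de Graaf inequality~\cite{Watrous} in two forms.
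First, the overlap of two purifications is at most the fidelity of the purified states.
Second, if two states are within trace distance $\epsilon$, then any purification of one is within $\sqrt{2\epsilon}$ in norm of some purification of the other, provided that the purifying space is large enough.

\section{Relative entropy formulation}\label{sec:rel}

Integrating the rate defined in~\cite{Spohn,Yukawa} over the protocol gives the nonadiabatic entropy production
\begin{equation}\label{eq:Sigma}
\Sigma(\rho)=S(\E(\rho))-S(\rho)+\tr[\rho\,\Xi].
\end{equation}
The last term is the excess entropy production.
It is linear in the initial state $\rho=\rho_0$, and so it defines a Hermitian \emph{excess operator} $\Xi$ through
\begin{equation}
\tr[\rho_0\,\Xi]=\int_0^\tau\tr[\dot\rho_t\ln\zeta_{\lambda_t}]\,dt .
\end{equation}
For a stationary map the corresponding expressions are
\begin{equation}
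\Xi=K-\E^\dag(K),\qquad \Sigma(\rho)=D(\rho\|\zeta)-D(\E(\rho)\|\zeta),
\end{equation}
with $D(\rho\|\zeta)=\tr[\rho(\ln\rho-\ln\zeta)]$.
In both cases the monotonicity of $D$ gives $\Sigma(\rho)\ge0$.

For $n$ copies, (\ref{eq:Sigma}) holds with $\E^{\otimes n}$ in place of $\E$ and with $\Xi_n$ in place of $\Xi$.
Here and below, a subscript $n$ on an observable denotes its sum over the copies.
The initial state of the copies is arbitrary and may be entangled.

\section{Quantum trajectory formulation}\label{sec:traj}

To find the best possible agreement with (\ref{eq:Sigma}), we keep the structure of the trajectory theory of~\cite{HP,MHP15} and drop its special choice of jump operators.

A \emph{trajectory description} of $n$ copies is a finite family of operators $N_j$ with $\sum_jN_j^\dag N_j=I$, together with real labels $x_j$.
The index $j$ is the measurement record, and $x_j$ is the excess entropy assigned to it.
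Neither $N_j$ nor $x_j$ may depend on the initial state.
Three objects summarize a description:
\begin{equation}\label{eq:NXZ}
\N(\rho)=\sum_jN_j\rho N_j^\dag,\qquad X=\sum_jx_jN_j^\dag N_j,\qquad Z=\sum_je^{-x_j}N_jN_j^\dag .
\end{equation}
Continuous records, such as jump times or homodyne currents, give nothing new, because by Carath\'eodory's theorem finitely many outcomes reproduce the same $\N$, $X$ and $Z$.

Given an initial state $\rho=\sum_mP_m|m\rangle\langle m|$ and a final reference state $\phi=\sum_\alpha Q_\alpha|\alpha\rangle\langle\alpha|$, the trajectory $(m,j,\alpha)$ has probability and entropy production
\begin{equation}\label{eq:sigma}
w=P_m|\langle\alpha|N_j|m\rangle|^2,\qquad \sigma=\ln P_m-\ln Q_\alpha+x_j .
\end{equation}
Summing over trajectories shows that $\av{e^{-\sigma}}\le\tr[\phi Z]$, with equality for positive-definite $\rho$.
The integral fluctuation theorem $\av{e^{-\sigma}}=1$ therefore holds for all positive-definite boundary states precisely when
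\begin{equation}\label{eq:FT}
Z=I .
\end{equation}
In that case the operators $e^{-x_j/2}N_j^\dag$ define a trace-preserving dual process.
Started from $\phi$, it gives the reversed trajectory the probability $e^{-\sigma}w$, which is the detailed fluctuation theorem.
All our upper bounds achieve (\ref{eq:FT}).
All our lower bounds use only $Z\le I$, so they also cover fluctuation theorems with absolute irreversibility~\cite{Murashita}.

With the usual choice $\phi=\N(\rho)$, the mean of (\ref{eq:sigma}) is
\begin{equation}\label{eq:mean}
\av\sigma=S(\N(\rho))-S(\rho)+\tr[\rho X].
\end{equation}
We call $\frac12\|\N-\E^{\otimes n}\|_\diamond$ the \emph{disturbance} of the description.
It vanishes for every measurement of the environments alone, including adaptive and collective ones.
The quantity we study is the optimal \emph{discrepancy}
\begin{equation}\label{eq:Gamma}
\Gamma_n(\epsilon)=\inf\Big\{\|X-\Xi_n\|\ :\ Z=I,\ \ \tfrac12\|\N-\E^{\otimes n}\|_\diamond\le\epsilon\Big\}.
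\end{equation}
If $\epsilon\le1/n$, the Fannes--Audenaert inequality~\cite{Watrous} shows that the system entropies in (\ref{eq:Sigma}) and (\ref{eq:mean}) differ by at most $\ln(2d)$.
Up to this constant, $\|X-\Xi_n\|$ is thus the largest difference between the two definitions over all initial states.
In asymptotic statements we use any sequence $\epsilon_n$ with
\begin{equation}\label{eq:eps}
0<\epsilon_n\le1/n,\qquad \ell_n\equiv\ln(1/\epsilon_n)=o(n).
\end{equation}

In this notation, the equivalence proved in~\cite{HS} says that under (\ref{eq:priv}) the labels $x_k=\ln\mu_k$ give $Z=I$ and $X=\Xi$.
A privileged representation therefore implies $\Gamma_n(0)=0$ for every $n$.

\section{Asymptotic equivalence of formulations}\label{sec:equiv}

We now remove the assumption (\ref{eq:priv}).
\emph{If $\Xi\in\Sp$, and in particular for every master equation whose protocol contains a pause, then}
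\begin{equation}\label{eq:main}
\Gamma_n(\epsilon_n)=O\big(\sqrt{n\ell_n}\big).
\end{equation}
\emph{For a stationary map with $\Xi\in\Sp$, and with the constant $v$ defined below,}
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac{\Gamma_n(\epsilon_n)}{\sqrt{n\ell_n}}\le2\sqrt v .
\end{equation}
The idea is to start from a measurement of the environment that has the right mean, and then to cut out the small part of the dynamics that spoils the fluctuation theorem.

Let $h=(h_{kl})$ be any Hermitian matrix and set $\hat h=\sum_{kl}h_{kl}M_k^\dag M_l$.
Every Hermitian element of $\Sp$ has this form.
After a unitary change of Kraus operators, $h$ is diagonal with entries $h_k$, and $(M_k,h_k)$ is a description with no disturbance and with $X=\hat h$.
Define
\begin{equation}\label{eq:T}
T(h)=\max_\rho\big\{S(\rho)-S(\E(\rho))-\tr[\rho\hat h]\big\},
\end{equation}
which has the form of a thermodynamic capacity~\cite{FBB}.
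When $\hat h=\Xi$, the means of the two formulations agree and $T(h)=-\min_\rho\Sigma(\rho)\le0$.

This description need not obey (\ref{eq:FT}), but its fractional exponential moments can be controlled.
For $0<s<1$, introduce the tilted map $\Phi(A)=\sum_ke^{-sh_k}M_kAM_k^\dag$ and let
\begin{equation}\label{eq:Lambda}
\Lambda(s)=\ln\max_{\rho,\phi}\tr\big[\phi^s\,\Phi(\rho^{1-s})\big].
\end{equation}
The trace is $\av{e^{-s\sigma}}$ for the boundary states $\rho$ and $\phi$.
Appendix~\ref{app:tilt} proves that, for all states of $n$ copies,
\begin{equation}\label{eq:tensor}
\tr\big[\phi^s\,\Phi^{\otimes n}(\rho^{1-s})\big]\le e^{n\Lambda(s)},
\end{equation}
and that as $s\to0$,
\begin{equation}\label{eq:first}
\Lambda(s)\le sT(h)+O(s^2).
\end{equation}
For a stationary map with $\hat h=\Xi$ it gives the finer estimate
\begin{equation}\label{eq:second}
\Lambda(s)\le\tfrac12vs^2+o(s^2).
\end{equation}
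Here $v$ is the largest value of $\av{\sigma^2}$ in the description $(M_k,h_k)$, with $\phi=\E(\rho)$, among initial states with $\Sigma(\rho)=0$.
For a relaxation the only such state is $\zeta$ (Appendix~\ref{app:span}), so that
\begin{equation}
v=\sum_k\tr[\zeta A_k^\dag A_k],\qquad A_k=[K,M_k]+h_kM_k .
\end{equation}

Next we turn (\ref{eq:tensor}) into a bound on $Z$.
The argument is a form of interpolation between row and column norms of a family of operators, as in~\cite{Pisier}.
From here on, $k$ is a record of all $n$ copies, $M_k$ the product of the Kraus operators, and $h_k$ the sum of the labels.
Fix $0<\epsilon\le1/n$ and put
\begin{equation}
\eta=\frac\epsilon4,\qquad \delta=\frac{n\Lambda(s)+2\ln(1/\eta)}{s}.
\end{equation}
For a family of operators $B=(B_k)$ in the compact convex set $\sum_k\tr[B_k^\dag B_k]\le d^n$, consider
\begin{equation}\label{eq:J}
J(B;\rho,\phi)=\eta^{-2}\sum_k\tr\big[\rho\,(M_k-B_k)^\dag(M_k-B_k)\big]+e^{-\delta}\sum_ke^{-h_k}\tr\big[\phi\,B_kB_k^\dag\big].
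\end{equation}
Suppose first that $\rho$ and $\phi$ are given, and work in their eigenbases.
The matrix element $\langle\alpha|B_k|m\rangle$ appears in the first sum with weight $a=\eta^{-2}P_m$, and in the second with weight $b=e^{-\delta-h_k}Q_\alpha$.
Set it equal to $\langle\alpha|M_k|m\rangle$ when $b\le a$, and to zero otherwise.
This $B$ is in the allowed set.
Since $\min(a,b)\le a^{1-s}b^s$, inequality (\ref{eq:tensor}) gives
\begin{equation}
J=\sum_{m,k,\alpha}\min(a,b)\,|\langle\alpha|M_k|m\rangle|^2\le\eta^{-2(1-s)}e^{-s\delta}e^{n\Lambda(s)}=\eta^{2s}\le1 .
\end{equation}
Now $J$ is continuous, convex in $B$ and affine in $(\rho,\phi)$.
By the minimax theorem~\cite{Sion}, a single $B$ has $J\le1$ for all boundary states.
Both terms of (\ref{eq:J}) are nonnegative, so this $B$ satisfies
\begin{equation}\label{eq:B}
\sum_k(M_k-B_k)^\dag(M_k-B_k)\le\eta^2I,\qquad \sum_ke^{-h_k}B_kB_k^\dag\le e^\delta I .
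\end{equation}

It remains to normalize.
Let $V=\sum_kM_k\otimes|k\rangle$ and $\tilde V=\sum_kB_k\otimes|k\rangle$.
By (\ref{eq:B}), $\|\tilde V-V\|\le\eta$, and so the singular values of $\tilde V$ lie in $[1-\eta,1+\eta]$.
The isometry $W=\tilde V(\tilde V^\dag\tilde V)^{-1/2}$ then obeys $\|W-V\|\le2\eta$.
We take as our description
\begin{equation}
N_k=B_k(\tilde V^\dag\tilde V)^{-1/2},\qquad x_k=h_k+\delta+\ln2 .
\end{equation}
Its disturbance is at most $\|W-V\|\le\epsilon/2$, and (\ref{eq:B}) gives $Z\le\frac12(1-\eta)^{-2}I\le I$.
Since $|h_k|\le n\|h\|$, we also have
\begin{equation}\label{eq:Xclose}
\big\|X-\hat h_n-(\delta+\ln2)I\big\|\le2\|W-V\|\,n\|h\|\le\|h\| .
\end{equation}
Appendix~\ref{app:pad} shows that whenever $Z\le I$ and $X-\Xi_n\le cI$, adding outcomes of arbitrarily small probability yields $Z=I$ and a discrepancy arbitrarily close to $\max(c,0)$.
We have thus proved, for every $h$ and every $0<s<1$,
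\begin{equation}\label{eq:general}
\Gamma_n(\epsilon)\le\max\Big\{0,\ n\lambda_{\max}(\hat h-\Xi)+\frac{n\Lambda(s)+2\ln(4/\epsilon)}{s}+\|h\|+\ln2\Big\},
\end{equation}
where $\lambda_{\max}$ denotes the largest eigenvalue.

Now choose $\hat h=\Xi$.
With $s=\sqrt{\ell_n/n}$, the estimate (\ref{eq:first}) and $T(h)\le0$ give (\ref{eq:main}).
For a stationary map, take any $v'>v$ and $s=2\sqrt{\ell_n/(nv')}$.
Then (\ref{eq:second}) bounds (\ref{eq:general}) by $(2\sqrt{v'}+o(1))\sqrt{n\ell_n}$, which proves (\ref{eq:upper}).

By (\ref{eq:Xclose}), the leading part of the discrepancy in this construction is a known constant that does not depend on the initial state.
If a driving protocol has $\Sigma(\rho)>0$ for every $\rho$, then $T(h)<0$, and (\ref{eq:general}) even gives $\Gamma_n(\epsilon_n)=0$ for large $n$.
The question of optimality therefore arises where the entropy production can vanish, as it does in a steady state.

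\section{Necessity of the privileged representation}\label{sec:nec}

In this section we show that for stationary maps neither the disturbance nor the square root in (\ref{eq:main}) can be avoided.
\emph{If a stationary map has no privileged representation, then}
\begin{equation}\label{eq:lower}
\Gamma_n(0)\ge n\kappa,\qquad \liminf_{n\to\infty}\frac{\Gamma_n(\epsilon_n)}{\sqrt{n\ell_n}}\ge\frac{\sqrt F}{\pi},
\end{equation}
\emph{with the strictly positive constants $\kappa$ and $F$ given in (\ref{eq:kappa}) and (\ref{eq:F}).}
It was noted in~\cite{MHP15} that (\ref{eq:priv}) is forced if the dual process is required to be the one built from $\zeta$.
The bounds (\ref{eq:lower}) hold for any dual process and any collective measurement.

We first express the failure of (\ref{eq:priv}) as an asymmetry.
Write $\zeta=\sum_m\zeta_m|m\rangle\langle m|$, and on two copies of the Hilbert space define
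\begin{equation}
|\psi_k\rangle=\sum_m\sqrt{\zeta_m}\,|m\rangle\otimes M_k|m\rangle,\qquad \omega=\sum_k|\psi_k\rangle\langle\psi_k|,\qquad G=I\otimes K-K\otimes I .
\end{equation}
Acting with $G$ on $|\psi_k\rangle$ replaces $M_k$ by $[K,M_k]$.
Kraus representations of $\E$ correspond to decompositions of the Choi state $\omega$ into pure states.
A privileged representation is therefore a decomposition into eigenvectors of $G$, and one exists if and only if $[G,\omega]=0$.
This says that $\E$ commutes with $[K,\cdot\,]$.
Let $f(u)$ be the fidelity between $\omega$ and $e^{iuG}\omega e^{-iuG}$.
Its expansion is~\cite{Braunstein}
\begin{equation}\label{eq:F}
f(u)=1-\frac F8u^2+o(u^2),\qquad F=2\sum_{\omega_a+\omega_b>0}\frac{(\omega_a-\omega_b)^2}{\omega_a+\omega_b}|\langle a|G|b\rangle|^2,
\end{equation}
where $\omega_a$ and $|a\rangle$ are the eigenvalues and eigenvectors of $\omega$.
The quantum Fisher information $F$ is positive exactly when there is no privileged representation.

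The second ingredient is classical.
For any random variable $\sigma$ that takes finitely many values and has $\av{e^{-\sigma}}\le1$, we claim that
\begin{equation}\label{eq:classical}
\av\sigma\ge-\int_{-\infty}^\infty\nu(u)\ln\big|\av{e^{iu\sigma}}\big|\,du,\qquad \nu(u)=\frac{\pi}{4\sinh^2(\pi u/2)} .
\end{equation}
To see this, use Hirschman's form of the three-lines theorem~\cite{Hirschman}, which is also the basis of the recovery bounds in~\cite{Junge}.
It states that a function $g$ that is holomorphic and bounded on the strip $0\le{\rm Re}\,z\le1$ satisfies, for $0<\theta<1$,
\begin{equation}\label{eq:hirschman}
\ln|g(\theta)|\le\frac{\sin\pi\theta}{2}\int_{-\infty}^\infty\left(\frac{\ln|g(iu)|}{\cosh\pi u-\cos\pi\theta}+\frac{\ln|g(1+iu)|}{\cosh\pi u+\cos\pi\theta}\right)du .
\end{equation}
Take $g(z)=\av{e^{-z\sigma}}$.
Then $|g|\le1$ on both boundary lines, so the second term may be dropped.
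Jensen's inequality gives $\ln g(\theta)\ge-\theta\av\sigma$.
Dividing by $\theta$ and letting $\theta\to0$ with Fatou's lemma yields (\ref{eq:classical}).

Now take any description of $n$ copies with $Z\le I$ and disturbance at most $\epsilon$.
Choose $\rho=\phi=\zeta^{\otimes n}$, with the product eigenbasis at both ends.
Then $\sigma=x_j+K_\alpha-K_m$, where $K_m$ and $K_\alpha$ are eigenvalues of $K_n$, and $\av{e^{-\sigma}}\le1$.
Because $\tr[\zeta^{\otimes n}\Xi_n]=0$ and $0\le K_n\le n\|K\|I$,
\begin{equation}\label{eq:meanss}
\av\sigma=\tr[\zeta^{\otimes n}X]+\tr\big[(\N(\zeta^{\otimes n})-\zeta^{\otimes n})K_n\big]\le\|X-\Xi_n\|+\epsilon n\|K\| .
\end{equation}
The characteristic function of $\sigma$ is the overlap
\begin{equation}\label{eq:overlap}
\av{e^{iu\sigma}}=\langle\Psi|e^{iuG_n}\otimes e^{iux}|\Psi\rangle,\qquad |\Psi\rangle=\sum_{m,j}\sqrt{P_m}\,|m\rangle\otimes N_j|m\rangle\otimes|j\rangle,
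\end{equation}
with $x=\sum_jx_j|j\rangle\langle j|$.
The state of the first two factors of $\Psi$ is within trace distance $\epsilon$ of $\omega^{\otimes n}$.
After enlarging the record space with outcomes $N_j=0$ if necessary, there is a purification $\Psi'$ of $\omega^{\otimes n}$ with $\|\Psi-\Psi'\|\le\sqrt{2\epsilon}$.
With $\Psi'$ in place of $\Psi$, (\ref{eq:overlap}) is an overlap between purifications of $\omega^{\otimes n}$ and of its rotation by $e^{iuG_n}$, so its modulus is at most $f(u)^n$.
Hence
\begin{equation}\label{eq:char}
\big|\av{e^{iu\sigma}}\big|\le f(u)^n+2\sqrt{2\epsilon}\le f(u)^n+3\sqrt\epsilon .
\end{equation}
Combining (\ref{eq:classical}), (\ref{eq:meanss}) and (\ref{eq:char}), and writing $[y]_+=\max(y,0)$, we find for all $n$ and $\epsilon$ that
\begin{equation}\label{eq:floor}
\Gamma_n(\epsilon)\ge\int_{-\infty}^\infty\nu(u)\Big[-\ln\big(f(u)^n+3\sqrt\epsilon\big)\Big]_+du-\epsilon n\|K\| .
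\end{equation}

At $\epsilon=0$ this is the first inequality in (\ref{eq:lower}), with
\begin{equation}\label{eq:kappa}
\kappa=-\int_{-\infty}^\infty\nu(u)\ln f(u)\,du ,
\end{equation}
which is positive when $F>0$.
For the second inequality, substitute $u=y\sqrt{\ell_n/n}$ and recall that $\ell_n\to\infty$ and $\ell_n/n\to0$.
For fixed $y\ne0$ we have $u^2\nu(u)\to1/\pi$.
By (\ref{eq:F}), the bracket in (\ref{eq:floor}), divided by $\ell_n$, tends to $\min(Fy^2/8,1/2)$.
The last term of (\ref{eq:floor}) is bounded.
Fatou's lemma then gives
\begin{equation}
\liminf_{n\to\infty}\frac{\Gamma_n(\epsilon_n)}{\sqrt{n\ell_n}}\ge\frac1\pi\int_{-\infty}^\infty\min\Big(\frac{Fy^2}{8},\frac12\Big)\frac{dy}{y^2}=\frac{\sqrt F}{\pi},
\end{equation}
which completes the proof.

Together, (\ref{eq:upper}) and (\ref{eq:lower}) fix the order of the discrepancy at $\sqrt{n\ell_n}$ for every relaxation without a privileged representation.
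The case $n=1$ also says something about rates in a single system.
If ${\mathcal L}$ does not commute with $[K,\cdot\,]$, then by analyticity neither does $e^{\tau{\mathcal L}}$, except for a discrete set of $\tau$.
Any monitoring of the environment that obeys the fluctuation theorem in successive windows of length $\tau$ then reports a mean rate of at least $\kappa/\tau>0$ in the steady state, where the relative entropy formulation gives zero.

\section{Extensive discrepancy of general maps}\label{sec:ext}

The remaining case is $\Xi\notin\Sp$, in which part of the excess entropy is hidden from the environment.
Let $\E^c(\rho)$ be the final state of the environment, with matrix elements $\E^c(\rho)_{lk}=\tr[M_l\rho M_k^\dag]$, and define
\begin{equation}\label{eq:gamma}
\gamma=\max\big\{S(\rho)-S(\E(\rho))-\tr[\rho'\,\Xi]\ :\ \E^c(\rho)=\E^c(\rho')\big\},
\end{equation}
where the maximum is over pairs of states of one copy.
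\emph{For every stationary map, and for every master equation with or without a pause,}
\begin{equation}\label{eq:rate}
\lim_{n\to\infty}\frac{\Gamma_n(\epsilon_n)}{n}=\max(\gamma,0).
\end{equation}
\emph{For a stationary map $\gamma\ge0$, with equality if and only if $\Xi\in\Sp$.}

For the upper bound, insert (\ref{eq:first}) and $s=\sqrt{\ell_n/n}$ into (\ref{eq:general}).
The upper limit of $\Gamma_n(\epsilon_n)/n$ is then at most the positive part of
\begin{equation}
T(h)+\lambda_{\max}(\hat h-\Xi)=\max_{\rho,\rho'}\Big\{S(\rho)-S(\E(\rho))-\tr[\rho'\Xi]+\tr\big[h\,\big(\E^c(\rho')-\E^c(\rho)\big)\big]\Big\}.
\end{equation}
The difference $S(\rho)-S(\E(\rho))$ is the conditional entropy of the environment given the system, so it is concave in $\rho$.
The expression in braces is thus concave in $(\rho,\rho')$ and affine in $h$.
By the minimax theorem~\cite{Sion}, the infimum over $h$ may be taken inside the maximum, where it enforces $\E^c(\rho)=\E^c(\rho')$.
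The result is $\gamma$.

For the lower bound, fix a pair $\rho,\rho'$ allowed in (\ref{eq:gamma}) and put $\Delta=S(\rho)-S(\E(\rho))$.
Consider any sequence of descriptions with $Z\le I$ and disturbance at most $\epsilon_n$.
Start from $\rho^{\otimes n}$ and use $\phi=\E(\rho)^{\otimes n}$, with product eigenbases.
The outcome $m$ is a sequence of independent trials, and $\alpha$ is within total variation distance $\epsilon_n$ of one.
By the law of large numbers, $(\ln P_m-\ln Q_\alpha)/n\to-\Delta$ in probability.
For any $\xi>0$, Markov's inequality and $\av{e^{-\sigma}}\le1$ show that $\sigma<-n\xi$ has probability at most $e^{-n\xi}$.
Therefore
\begin{equation}\label{eq:xlarge}
x_j\ge n(\Delta-2\xi)\quad\text{with probability tending to }1 .
\end{equation}

The same is true if we start from $\rho'^{\otimes n}$, because the record barely distinguishes the two inputs.
To verify this, let $\psi$ and $\psi'$ purify them, and use the input $(|0\rangle|\psi\rangle+|1\rangle|\psi'\rangle)/\sqrt2$ with an extra flag qubit.
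The final pure state, including the record, is within $\sqrt{2\epsilon_n}$ of a purification of the output of $\E^{\otimes n}$.
That purification differs from the one produced by the environments only by an isometry acting on the environments.
Since $\E^c(\rho)=\E^c(\rho')$, measurements of the flag and of the record are independent in it.
The two actual distributions of $j$ consequently differ by at most $2\sqrt{2\epsilon_n}$ in total variation.

Finally, rare records cannot lower the mean appreciably.
For any input, $\av{e^{-x}}\le\tr Z\le d^n$, and hence $\av{[-x-n\ln d]_+}\le1$.
With (\ref{eq:xlarge}), this gives $\tr[\rho'^{\otimes n}X]\ge n(\Delta-2\xi)-o(n)$.
Subtracting $\tr[\rho'^{\otimes n}\Xi_n]=n\tr[\rho'\Xi]$ and letting $\xi\to0$ proves (\ref{eq:rate}).

For a stationary map, the choice $\rho=\rho'=\zeta$ shows that $\gamma\ge0$.
If $\Xi\in\Sp$, then $\tr[\rho'\Xi]=\tr[\rho\,\Xi]$ for every allowed pair, so $\gamma=-\min_\rho\Sigma(\rho)=0$.
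If $\Xi\notin\Sp$, there is a Hermitian $Y$ orthogonal to $\Sp$ with $\tr[Y\Xi]<0$.
It is traceless because $I\in\Sp$.
For small $t>0$ the pair $\rho=\zeta$, $\rho'=\zeta+tY$ is allowed, and it gives $\gamma\ge-t\,\tr[Y\Xi]>0$.

A register of two qubits shows that this case occurs.
In each step the first qubit is discarded, the second takes its place, and a fresh qubit with populations $q_0,q_1>0$ is appended as the target of a controlled-NOT gate.
The Kraus operators and the steady state are
\begin{equation}
M_{k,r}=\sqrt{q_r}\sum_b|b,b\oplus r\rangle\langle k,b|,\qquad \zeta=\frac12\sum_{a,b}q_{a\oplus b}|a,b\rangle\langle a,b| .
\end{equation}
The Kraus span consists of the operators on the first qubit, so $\rho$ and $\rho'$ need only agree there.
Let $\rho_2$ be the state of the second qubit and $H(q)$ the Shannon entropy of $(q_0,q_1)$.
Then $S(\E(\rho))=S(\rho_2)+H(q)$ and $\Xi=-H(q)I-\ln(2\zeta)$.
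The quantity maximized in (\ref{eq:gamma}) becomes $S(\rho)-S(\rho_2)+\tr[\rho'\ln(2\zeta)]$, which is at most $\ln2+\ln\max_rq_r$.
This value is attained when $\rho=I/4$ and $\rho'$ is uniform on the two basis states of the more likely parity.
Thus $\gamma=\ln(2\max_rq_r)$, which is positive unless $q_0=q_1$.

\section{Conclusion}

The privileged representation is necessary and sufficient for the two definitions of the nonadiabatic entropy production of a stationary map to agree exactly, but it is not needed for them to agree per copy.
Once a vanishing disturbance is allowed, the relevant condition is that the excess operator lie in the Kraus span.
Every master equation with unique, positive-definite steady states meets this condition as soon as its protocol pauses.
For a relaxation, the absence of a privileged representation then shows up as a correction of order $\sqrt{n\ln(1/\epsilon)}$.
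For maps that violate the condition, it shows up as the extensive gap (\ref{eq:gamma}).

Several questions remain.
The constants $\sqrt F/\pi$ and $2\sqrt v$ do not coincide, and we have not found the exact coefficient of the square root.
Our measurement acts collectively on the systems and their environments at the end of the process, and it preserves the steady state only up to the disturbance $\epsilon$.
We do not know whether the same order can be reached by monitoring in real time.

\appendix

\section{Moments of the tilted map}\label{app:tilt}

Let $p=1/(1-s)$ and let $\|\cdot\|_p$ be the Schatten norm.
For a completely positive map $\Phi$, H\"older's inequality and its case of equality give
\begin{equation}\label{eq:R}
R(\Phi)\equiv\max_{\rho,\phi}\tr[\phi^s\Phi(\rho^{1-s})]=\max_{A\ge0,\,A\ne0}\frac{\|\Phi(A)\|_p}{\|A\|_p}.
\end{equation}
In particular, $R$ is submultiplicative under composition.
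Its behavior under tensor products is known~\cite{Devetak}, and we recall a short argument.
By Lieb's theorem~\cite{Lieb}, $\tr[\phi^sM\rho^{1-s}M^\dag]$ is jointly concave in $(\rho,\phi)$ for every operator $M$.
For the map $\Phi\otimes{\rm id}$, the trace in (\ref{eq:R}) is unchanged when $\rho$ and $\phi$ are conjugated by the same unitary on the second factor.
Averaging both states over such unitaries therefore cannot decrease it.
The averaged states are products with the maximally mixed state, so $R(\Phi\otimes{\rm id})\le R(\Phi)$.
Writing $\Phi^{\otimes n}$ as a composition of $n$ such maps proves (\ref{eq:tensor}).

To estimate $\Lambda(s)=\ln R(\Phi)$, take a state $\rho=\sum_mP_m|m\rangle\langle m|$ and an orthonormal basis $|\alpha\rangle$.
Give $(m,k,\alpha)$ the probability $P_m|\langle\alpha|M_k|m\rangle|^2$, let $P'_\alpha$ be the marginal distribution of $\alpha$, and set $\sigma=\ln P_m-\ln P'_\alpha+h_k$.
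In terms of the average conditioned on $\alpha$,
\begin{equation}
\langle\alpha|\Phi(\rho^{1-s})|\alpha\rangle=(P'_\alpha)^{1-s}\av{e^{-s\sigma}}_\alpha .
\end{equation}
If the basis diagonalizes $\Phi(\rho^{1-s})$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\|\Phi(\rho^{1-s})\|_p^p=\sum_\alpha P'_\alpha\av{e^{-s\sigma}}_\alpha^{\,p}\le\av{e^{-t\sigma}},\qquad t=sp .
\end{equation}
For any basis we have $|\sigma|\le-\ln P_m-\ln P'_\alpha+\|h\|$.
Since $\av{1/P_m}$ and $\av{1/P'_\alpha}$ are at most $d$, the Cauchy--Schwarz inequality gives $\av{e^{|\sigma|/2}}\le d\,e^{\|h\|/2}$.
Thus $\av{\sigma^2}$ is bounded, and for $t\le1/4$,
\begin{equation}\label{eq:taylor}
\av{e^{-t\sigma}}=1-t\av\sigma+\tfrac12t^2\av{\sigma^2}+O(t^3),
\end{equation}
uniformly in the state and the bases.
The Shannon entropy of $P'$ is at least $S(\E(\rho))$, so $\av\sigma\ge-T(h)$.
Equations (\ref{eq:jensen}) and (\ref{eq:taylor}) now give (\ref{eq:first}).

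Suppose that the map is stationary and $\hat h=\Xi$.
Then $\av\sigma\ge\Sigma(\rho)\ge0$.
Moreover, $\av\sigma=0$ requires that $\Sigma(\rho)=0$ and that the basis $|\alpha\rangle$ diagonalize $\E(\rho)$, in which case $\av{\sigma^2}\le v$.
The first two moments of $\sigma$ are continuous on the compact set of all choices of $P_m$, $|m\rangle$ and $|\alpha\rangle$, because the probability of a trajectory is at most $\min(P_m,P'_\alpha)$.
For any $v'>v$, the mean $\av\sigma$ is therefore bounded below by a positive constant on the set where $\av{\sigma^2}\ge v'$.
For small $t$, (\ref{eq:taylor}) is at most $1$ on that set, and at most $1+v't^2/2+O(t^3)$ elsewhere.
This proves (\ref{eq:second}).

\section{Completion of the fluctuation theorem}\label{app:pad}

Let a description have $Z\le I$, $X-\Xi_n\le cI$ and disturbance at most $\epsilon/2$, with $\epsilon>0$.
Fix $c'>\max(c,0)$, and take $0<q\le\epsilon/4$ so small that
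\begin{equation}
\Xi_n+c'I-(1-2q)X=\sum_ar_a|a\rangle\langle a|
\end{equation}
has eigenvalues $r_a\ge0$.
Multiply every $N_j$ by $\sqrt{1-2q}$, and add the operators $\sqrt q\,|a\rangle\langle a|$ with labels $r_a/q$.
For the family obtained so far, the last two sums in (\ref{eq:NXZ}) are $\Xi_n+c'I$ and an operator $Z'$ with $0\le Z'\le(1-q)I$.

Write $I-Z'=\sum_\beta z_\beta|\beta\rangle\langle\beta|$, so that $q\le z_\beta\le1$.
For all $\beta$ and $a$, add the operator $\sqrt{q/d^n}\,|\beta\rangle\langle a|$ with label $\ln(q/z_\beta)$.
These operators contribute $qI$ to the normalization and $I-Z'$ to $Z$.
To $X$ they contribute a multiple of $I$ with coefficient in $[q\ln q,0]$.
The full family is therefore a description with $Z=I$, disturbance at most $\epsilon/2+2q\le\epsilon$, and discrepancy at most $c'+q|\ln q|$.
Letting $q\to0$ and then $c'\to\max(c,0)$ gives $\Gamma_n(\epsilon)\le\max(c,0)$.

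\section{Kraus span of a master equation}\label{app:span}

The Kraus operators of a map span all $d\times d$ matrices if and only if its Choi matrix is positive definite.
That this eventually happens for powers of a primitive channel is well known~\cite{Sanz}; in continuous time it happens at once.
At fixed $\lambda$, the Choi matrix of $e^{t{\mathcal L}}$ tends to $I\otimes\zeta>0$.
Its determinant is thus an analytic function of $t$ that is not identically zero, and it is nonzero at arbitrarily small $t>0$.

If the protocol contains a pause, we can accordingly write $\E=\E_2\circ e^{t{\mathcal L}}\circ\E_1$, where the Kraus operators of the middle factor span all matrices.
By the Dyson expansion in the number of jumps, each propagator $\E_i$ is the sum of a completely positive map and a no-jump term $U_i(\cdot)U_i^\dag$.
The operator $U_i$ is generated by $H-\frac i2\sum_kL_k^\dag L_k$, and so it is invertible.
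The linear span of the Kraus operators of $\E$ then contains $U_2AU_1$ for every matrix $A$.
Hence it contains every matrix, and so does $\Sp$.

For a relaxation, the positive-definite Choi matrix also lets us write $\E(\rho)=(1-q)\E'(\rho)+q\zeta\,\tr\rho$, with $0<q<1$ and a CPTP map $\E'$ that preserves $\zeta$.
Convexity and monotonicity of $D$ give $\Sigma(\rho)\ge qD(\rho\|\zeta)$, so $\Sigma$ vanishes only at $\zeta$.

\end{document}
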